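\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cG}{\mathcal G}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}

\title[Genus-2 quasi-Fuchsian groups: a short proof]{Approximating Genus-2 Quasi-Fuchsian Groups in Cocompact Kleinian Groups: A Short Proof}
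\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rao proved that every genus-2 quasi-Fuchsian group has a finite index subgroup which can be conjugated into a prescribed cocompact Kleinian group by a quasiconformal map of arbitrarily small dilatation. We give a short proof from exponential mixing and elementary estimates on $2\times2$ matrices. Pants are matched by a time change of the twist flow, and the errors are controlled one Dehn twist at a time. The surface subgroup theorem of Kahn and Markovic is a special case, and is not used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent\textbf{Main Result.}

A \emph{genus-2 quasi-Fuchsian group} is a subgroup of $\PSL(2,\C)$ that is quasiconformally conjugate to the Fuchsian group of a closed orientable surface of genus 2. A \emph{cocompact Kleinian group} is a discrete cocompact subgroup of $\PSL(2,\C)$; we allow torsion. A \emph{surface subgroup} is a subgroup isomorphic to the fundamental group of a closed surface of genus at least 2. The purpose of this paper is to give a new proof of the following theorem.

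\begin{thm}[Rao \cite{Rao25}]\label{main}
Fix a genus-2 quasi-Fuchsian group $\Gamma$, a cocompact Kleinian group $G$ and a number $M>1$. Then there are a finite index subgroup $F<\Gamma$ and an $M$-quasiconformal homeomorphism $f$ of $\hat\C$ such that $H=fFf^{-1}$ is contained in $G$. In particular, $H$ is a surface subgroup of $G$.
\end{thm}

\noindent\textbf{Related Results.}

When $\Gamma$ is Fuchsian, Theorem \ref{main} gives the nearly Fuchsian surface subgroups of Kahn and Markovic \cite{KM12}. They used exponential mixing to find many pairs of pants with long cuffs, and glued two oppositely oriented copies of each with the help of Hall's marriage theorem. The method was extended to cusped manifolds by Kahn and Wright \cite{KW21}, and to other Lie groups by Hamenst\"adt \cite{Ham15} and by Kahn, Labourie and Mozes \cite{KLM24}. It also underlies the proof of the Ehrenpreis conjecture \cite{KM15} and its effective version \cite{Luo26}. \v Sari\'c \cite{Sar12} observed that exponential mixing lets all the errors shrink as the cuffs grow, and used this to simplify the injectivity argument of \cite{KM12}. Earlier, Bowen \cite{Bow09} had shown that a free group can be virtually perturbed into any cocompact lattice.

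The closest work is \cite{Rao25}, which contains the only other proof of Theorem \ref{main} that we know. We keep its outline: spin a non-separating pants decomposition until its cuffs are long, use that its two pants are congruent, and glue copies of them in the quotient by $G$.\\

\noindent\textbf{Motivation.}

The proof in \cite{Rao25} takes over fifty pages. It develops a theory of inefficiency for broken geodesics in order to estimate lengths and shears. It adapts from \cite{KW21} the counting of pants, the isoperimetric argument behind Hall's condition, and the distortion estimates for sequences of geodesics. It then proves an extension theorem for quasisymmetric maps of quasicircles. We will see that none of this is needed. Apart from classical facts about Kleinian groups and quasiconformal maps, our only input is exponential mixing.\\

\noindent\textbf{Sketch of the Proof.}

There are three steps.

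(1) We tile the genus-2 surface by six squares and apply $n$ Dehn twists along each of three disjoint curves. Each pair of pants is then described by three large matrices. After scaling, these converge to matrices of rank one, and all we need is read off from the limit.

(2) We put a natural measure on the approximate copies of these pants in the quotient by $G$. Seen from one cuff, this measure is $K\nu$, where $\nu$ is invariant under the twist flow and $K$ is very close to $1$ by mixing. If $V$ generates the twist flow, then $V/K$ preserves $K\nu$ \emph{exactly}, and its time-one map is the gluing we want. Rounding gives a finite cover of the surface, with an error $O(n^{-2})$ on each edge.

(3) An edge of the original tiling crosses $O(n)$ twisted edges, and each crossing costs $O(n^{-2})$. So on the original tiling, which does not depend on $n$, the errors tend to zero. A partition of unity then gives the conjugacy by an explicit formula.

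The points we believe to be new are the time change in (2) and the treatment of (1) and (3) through a twisted square complex. Weighting pants by products of mixing kernels comes from \cite{KM12}; see also \cite{Ham15,KLM24}. Shrinking the errors with $n$ is the idea of \cite{Sar12}. The twist flow is written as in Goldman \cite{Gol86}, and the invariant measure of a time change is classical. The rounding argument follows \cite{Bow09}. The last step is a version, uniform over all covers, of quasiconformal stability \cite{Mar74}, proved in the manner of the Ehresmann--Thurston principle \cite{CEG87}; compare also the stability theorem for perturbations in \cite{Bow09}.\\

\noindent\textbf{Organization.}

Section \ref{S2} fixes notation and lists the results we quote. Sections \ref{S3}, \ref{S4} and \ref{S5} carry out steps (1), (2) and (3). Section \ref{S6} combines them.

\section{Mixing, squares and labellings}\label{S2}

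\subsection{Conventions and quoted results}

Let $\cG=\SL(2,\C)$, and let $\|\cdot\|$ be the operator norm. A torsion-free discrete subgroup of $\PSL(2,\C)$ lifts to $\cG$ \cite{Cul86}. We fix a lift and regard $\Gamma$ as a subgroup of $\cG$, and we replace $G$ by its full preimage in $\cG$. The group $\cG$ acts on the right on the closed manifold $X=G\backslash\cG$. Each stabilizer is a conjugate of $G$, and each set $\{h\in\cG:xh=y\}$ is closed and discrete. We normalize Haar measure so that $X$ has volume $1$.

\begin{thm}[Exponential mixing \cite{Moo87}, {\cite[Section 2.4]{KlM96}}]\label{mixing}
There are $C,\kappa>0$ and an integer $r$, depending only on $G$, such that for all $\psi_1,\psi_2\in C^\infty(X)$ and $g\in\cG$,
\[
\left|\int_X\psi_1(z)\psi_2(zg)\,dz-\int_X\psi_1\int_X\psi_2\right|\le C\|g\|^{-\kappa}\|\psi_1\|_{C^r}\|\psi_2\|_{C^r}.
\]
\end{thm}

This is often stated for diagonal $g$; the general case follows from the Cartan decomposition. We also use three classical facts, in which $\Lambda$ is the limit set of $\Gamma$.
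\begin{enumerate}
\item[(F1)] Nontrivial elements of $\Gamma$ are loxodromic, and two of them with a common fixed point commute.
\item[(F2)] $\Lambda$ has zero area, and $\Gamma$ acts properly discontinuously and cocompactly on $\overline{\HH^3}\setminus\Lambda$.
\item[(F3)] A bi-Lipschitz diffeomorphism of $\HH^3$ extends to a homeomorphism of $\overline{\HH^3}$ which is quasiconformal on the boundary sphere \cite{Mos68}.
\end{enumerate}

Throughout, $n$ is a large integer and
\[
\de=n^{-2}.
\]
The word \emph{bounded} and the symbol $O(\cdot)$ refer to constants that depend only on $\Gamma$ and $G$, never on $n$ or on a covering space. For $g,h\in\cG$ we write
\[
h\approx g\quad\text{if}\quad h=wgw'\ \text{ for some } w,w'\in\cG\text{ with } w=I+O(\de),\ w'=I+O(\de).
\]
This relation survives inversion and multiplication by bounded elements of $\cG$. It implies $h=g+O(\de\|g\|)$, and for bounded $g$ it is equivalent to $h=g+O(\de)$.

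\subsection{A surface made of six squares}

Take four vertices $u^+,u^-,v^+,v^-$ and, for $j,k\in\{1,2,3\}$, edges
\[
e_j^+:u^+\to v^+,\qquad e_j^-:u^-\to v^-,\qquad \al_k:u^+\to u^-,\qquad \be_k:v^+\to v^-.
\]
For each pair $j\ne k$, attach a square which makes $e_j^+\be_k$ homotopic to $\al_ke_j^-$. Call the resulting complex $S$.

The two squares containing $\al_k$ form an annulus, whose core we call the $k$-th \emph{cuff}. Cutting along the three cuffs leaves two pairs of pants, with spines the theta graphs $e_1^\pm\cup e_2^\pm\cup e_3^\pm$, and $S$ is the double of either one. So $S$ is a closed orientable surface of genus 2.

Symmetrically, the two squares containing $e_j^+$ form an annulus $N_j$. The cores of $N_1,N_2,N_3$ cut $S$ into two pairs of pants with spines $\al_1\cup\al_2\cup\al_3$ and $\be_1\cup\be_2\cup\be_3$. In particular these two graphs are $\pi_1$-injective.

\begin{defn}
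A \emph{labelling} of a covering space of $S$ assigns an element of $\cG$ to each homotopy class of paths between vertices, so that concatenation corresponds to multiplication.
\end{defn}

To give a labelling is to label the edges so that the relation of each square holds. Fix a labelling $L$ of $S$ that maps $\pi_1(S,u^+)$ isomorphically onto $\Gamma$, and use it to identify these two groups. We also write $L$ for its pullback to any cover. Set $A_k=L(\al_k)$, $B_k=L(\be_k)$ and $E_j=L(e_j^+)$.

\section{Long pants in a genus-2 quasi-Fuchsian group}\label{S3}

From now on $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$ whenever all three letters appear together. Let $T$ be a homeomorphism of $S$ which performs one Dehn twist in each $N_j$ and fixes $\partial N_j$ pointwise, in the direction for which $T(e_j^+)\simeq\al_k\al_i^{-1}e_j^+$.

Let $S_n$ be the surface $S$ with the cell structure transported by $T^n$. It has the same vertices and the same edges $\al_k,\be_k$, while $e_j^\pm$ is replaced by the \emph{long edge} $T^ne_j^\pm$. Put
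\[
g_j=L(T^ne_j^+),\qquad g_j^-=L(T^ne_j^-).
\]
The squares of $S_n$ give
\begin{equation}\label{square}
g_jB_k=A_kg_j^-\qquad(j\neq k).
\end{equation}
With $a_j=A_kA_i^{-1}$ and $b_j=B_kB_i^{-1}$, we have $g_j=a_j^nE_j$ and $b_j=E_j^{-1}a_jE_j$. Let $\lambda_j$ be the eigenvalue of $a_j$ with $|\lambda_j|>1$.

For a $2\times2$ matrix $h$ with nonzero trace, define the traceless matrix
\[
Z(h)=\frac{2h}{\tr h}-I.
\]
The map $Z$ commutes with conjugation and is unchanged when $h$ is scaled.

The next proposition says that the two pants of $S_n$ are congruent, and that the twists between them are bounded and stable under small errors.

\begin{prop}\label{model}
For large $n$ we have $|\lambda_j|^n=O(\|g_j\|)$, and there are bounded $\sigma,\sigma'\in\cG$ and $\tau_1,\tau_2,\tau_3\in\C$ with the following properties.
\begin{enumerate}
\item $g_j^-=\sigma^{-1}g_j\sigma'$ for $j=1,2,3$.
\item If $h_i\approx g_i$ and $h_j\approx g_j$, then
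\begin{equation}\label{xi}
\xi=\tau_kZ(h_ih_j^{-1}),\qquad \xi'=\tau_kZ(h_j^{-1}h_i)
\end{equation}
are defined, and $e^{s\xi}\sigma\approx A_k$ and $e^{s\xi'}\sigma'\approx B_k$ whenever $s=1+O(\de)$.
\end{enumerate}
\end{prop}

\begin{proof}
As $n\to\infty$, the matrix $\hat g_j=\lambda_j^{-n}g_j$ converges to a matrix $R_j$ of rank one. This gives the first assertion. The image of $R_j$ is an eigenline of $a_j$ and its kernel is an eigenline of $b_j$. Any two of $a_1,a_2,a_3$ generate a free group of rank two, and so do any two of $b_1,b_2,b_3$. By (F1), the $R_j$ have distinct images and distinct kernels, so $\det(R_i+R_j)\ne0$ for $i\neq j$.

Write $h^*$ for the adjugate of $h$. It is linear in $h$, and equals $h^{-1}$ on $\cG$. Consider the nondegenerate symmetric form
\[
\langle g,h\rangle=\tr(gh^*)=\det(g+h)-\det g-\det h
\]
on $2\times 2$ matrices. The Gram matrix of $R_1,R_2,R_3$ has zeros on the diagonal and nowhere else. Hence its determinant $2\langle R_1,R_2\rangle\langle R_2,R_3\rangle\langle R_3,R_1\rangle$ is nonzero.

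(1) Put $\hat g_j^-=\lambda_j^{-n}g_j^-$. By \eqref{square}, the isometry $h\mapsto A_k^{-1}hB_k$ sends $\hat g_i,\hat g_j$ to $\hat g_i^-,\hat g_j^-$. So the triple $(\hat g_j^-)$ also converges, and it has the same Gram matrix as $(\hat g_j)$. This Gram matrix is nondegenerate for large $n$ and in the limit. Complete each triple to a basis by its cross product. The linear map taking the first basis to the second is then an isometry of determinant one, and it converges as $n\to\infty$. Every such isometry has the form $h\mapsto\sigma^{-1}h\sigma'$, and this correspondence is the double covering $\cG\times\cG\to\SO(4,\C)$. So $\sigma$ and $\sigma'$ are bounded, and (1) holds.

(2) Put $t=A_k\sigma^{-1}$ and $t'=B_k(\sigma')^{-1}$, which are bounded. By (1) and \eqref{square},
\[
tg_i=g_it',\qquad tg_j=g_jt'.
\]
So $t$ commutes with $Z(g_ig_j^{-1})=Z(\hat g_i\hat g_j^*)$. The matrix $R_iR_j^*$ has determinant zero and nonzero trace, so $Z(g_ig_j^{-1})$ converges to a matrix with eigenvalues $\pm1$. Diagonalizing, and using that the eigenvalues of $t$ are bounded, we find a bounded $\tau_k$ with
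\[
t=\exp\big(\tau_kZ(g_ig_j^{-1})\big),\qquad t'=g_j^{-1}tg_j=\exp\big(\tau_kZ(g_j^{-1}g_i)\big).
\]
Now $\lambda_i^{-n}h_i=\hat g_i+O(\de)$ and $\lambda_j^{-n}h_j=\hat g_j+O(\de)$. As $Z$ is smooth near $R_iR_j^*$ and near $R_j^*R_i$, the matrices $\xi,\xi'$ are bounded and lie within $O(\de)$ of $\tau_kZ(g_ig_j^{-1})$ and $\tau_kZ(g_j^{-1}g_i)$. Thus $e^{s\xi}=t+O(\de)$ and $e^{s\xi'}=t'+O(\de)$.
\end{proof}

\section{Weighting and matching pants in the quotient}\label{S4}

\begin{defn}
A \emph{good pants} is a tuple $P=(x,y,h_1,h_2,h_3)\in X^2\times\cG^3$ with $xh_j=y$ and $h_j\approx g_j$ for all $j$. It is \emph{$k$-matched} to a good pants $P'=(x',y',h_1',h_2',h_3')$ if there are $p,q\in\cG$ with
\begin{equation}\label{glue}
xp=x',\quad yq=y',\quad h_jq=ph_j'\ \text{ for both }j\ne k,\quad p\sigma\approx A_k,\quad q\sigma'\approx B_k.
\end{equation}
\end{defn}

\subsection{A measure on good pants}

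Choose a smooth function $\psi\ge0$ on $\cG$, supported in $\{\|w-I\|\le\de\}$, with integral $1$ and $C^r$ norm $O(\de^{-6-r})$. Define
\[
\varphi_j(h)=\int_\cG\psi(w)\,\psi(g_j^{-1}w^{-1}h)\,dw,\qquad K_j(x,y)=\sum_{h:\,xh=y}\varphi_j(h).
\]
These functions are smooth, $\varphi_j$ has compact support, and $\varphi_j(h)>0$ implies $h\approx g_j$.

\begin{lem}\label{kernel}
For large $n$ we have $|K_j-1|\le\de$ everywhere on $X\times X$.
\end{lem}

\begin{proof}
Let $\psi_1(z)=\sum_{w:\,xw=z}\psi(w)$ and $\psi_2(z)=\sum_{w:\,zw=y}\psi(w)$. Both have integral $1$ and $C^r$ norm $O(\de^{-6-r})$, uniformly in $x$ and $y$. Unfolding gives
\[
\int_X\psi_1(z)\psi_2(zg_j)\,dz=\int_\cG\psi(w)\psi_2(xwg_j)\,dw=K_j(x,y).
\]
By Theorem \ref{mixing}, this is $1+O(|\lambda_j|^{-\kappa n}\de^{-12-2r})$. The error decays exponentially in $n$.
\end{proof}

Let $\mu$ be the measure on good pants obtained by integrating over $(x,y)\in X\times X$ and summing over all $h_1,h_2,h_3$ with $xh_j=y$, with weight $\varphi_1(h_1)\varphi_2(h_2)\varphi_3(h_3)$. Its total mass $\int K_1K_2K_3$ is finite and positive.

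\subsection{Matching by a time change}

\begin{prop}\label{coupling}
For large $n$ and each $k$, there is a measure $\mu_k$ on pairs $(P,P')$ of good pants such that both marginals equal $\mu$ and $P$ is almost surely $k$-matched to $P'$.
\end{prop}

\begin{proof}
Consider the space of cuffs
\[
\mathcal C=\{(x,y,h_i,h_j):\ xh_i=xh_j=y,\ \varphi_i(h_i)\varphi_j(h_j)>0\}.
\]
If $\tilde x,\tilde y\in\cG$ are local lifts of $x,y$, then $h_i=\tilde x^{-1}\gamma_i\tilde y$ and $h_j=\tilde x^{-1}\gamma_j\tilde y$ with $\gamma_i,\gamma_j\in G$ locally constant. So $\mathcal C$ is a manifold with local coordinates $(\tilde x,\tilde y)$. It carries the smooth measure $\nu=\varphi_i(h_i)\varphi_j(h_j)\,d\tilde x\,d\tilde y$. Forgetting $h_k$ sends $\mu$ to $K\nu$, where $K=K_k(x,y)$.

The matrices $\xi,\xi'$ in \eqref{xi} satisfy $\xi h_i=h_i\xi'$ and $\xi h_j=h_j\xi'$. Therefore
\[
(x,y,h_i,h_j)\longmapsto(xe^{s\xi},\,ye^{s\xi'},\,h_i,\,h_j),\qquad s\in\R,
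\]
is a flow on $\mathcal C$, the \emph{twist flow}. In local coordinates it multiplies $\tilde x$ and $\tilde y$ on the left by the constant matrices $\exp(s\tau_kZ(\gamma_i\gamma_j^{-1}))$ and $\exp(s\tau_kZ(\gamma_j^{-1}\gamma_i))$. So it preserves $d\tilde x\,d\tilde y$. It does not change $h_i$ or $h_j$, so it preserves $\nu$.

Let $V$ be the vector field of this flow. By Lemma \ref{kernel}, the field $V/K$ is complete, and
\[
\dv_{K\nu}(V/K)=K^{-1}\dv_\nu V=0.
\]
Hence its time-one map $\Xi$ preserves $K\nu$. Moreover, $\Xi$ moves each point along the twist flow for a time $s$ between $(1+\de)^{-1}$ and $(1-\de)^{-1}$.

To define $\mu_k$, choose $c\in\mathcal C$ according to $K\nu$. Complete $c=(x,y,h_i,h_j)$ to a good pants $P$ by choosing $h_k$, among the solutions of $xh_k=y$, with probability $\varphi_k(h_k)/K_k(x,y)$. Complete $\Xi(c)$ to $P'$ by the same rule. Both marginals are $\mu$, since $\Xi$ preserves $K\nu$. By Proposition \ref{model}(2), the elements $p=e^{s\xi}$ and $q=e^{s\xi'}$ satisfy \eqref{glue}.
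\end{proof}

\subsection{The assembly}

\begin{thm}\label{assembly}
For large $n$ there are a connected finite cover $S'$ of $S$ and a labelling $L'$ of $S'$ such that:
\begin{enumerate}
\item $L'(e)\approx L(e)$ whenever $e$ is a lift of an edge of $S_n$;
\item the labels of the loops at any one vertex lie in a conjugate of $G$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $X$ is compact, there is a measurable map $x\mapsto w_x\in\cG$ with $\|w_x-I\|\le\de$ such that $xw_x$ takes only finitely many values. \emph{Round} each good pants by replacing
\[
(x,y,h_1,h_2,h_3)\quad\text{with}\quad(xw_x,\ yw_y,\ w_x^{-1}h_1w_y,\ w_x^{-1}h_2w_y,\ w_x^{-1}h_3w_y).
\]
The result is again good. Matched pants stay matched, because we can replace $p$ and $q$ by $w_x^{-1}pw_{x'}$ and $w_y^{-1}qw_{y'}$. Only finitely many rounded pants occur: there are finitely many pairs of endpoints, and for each pair the matrices lie in a compact part of a closed discrete set.

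Rounding $\mu$ and the $\mu_k$ gives nonnegative numbers $m(P)$ and $m_k(P,P')$, not all zero, with
\[
\sum_{P'}m_k(P,P')=m(P)=\sum_{P'}m_k(P',P)\qquad\text{for all $P$ and $k$}.
\]
This finite linear system has integer coefficients, so it has a solution in nonnegative integers with the same support. Using that solution, take $m(P)$ copies of each $P$. We obtain a nonempty finite family $(P_\omega)_{\omega\in\mathcal I}$ of good pants. For each $k$, the equations let us choose a permutation $\pi_k$ of $\mathcal I$ which sends exactly $m_k(P,P')$ copies of $P$ to copies of $P'$. Then $P_\omega$ is $k$-matched to $P_{\pi_k\omega}$.

We now build a cover of $S_n$ with vertices $(u^\pm,\omega)$ and $(v^\pm,\omega)$. Lift the long edges so that they preserve $\omega$, and lift $\al_k$ and $\be_k$ so that they go from $\omega$ to $\pi_k\omega$. The boundary of each square lifts to closed loops, so this defines a finite cover of the surface.

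Let $P_\omega=(x,y,h_1,h_2,h_3)$, and let $p,q$ realize its $k$-matching to $P_{\pi_k\omega}$. Label the lifts that start at $\omega$ as follows:
\[
T^ne_j^+\mapsto h_j,\qquad T^ne_j^-\mapsto\sigma^{-1}h_j\sigma',\qquad\al_k\mapsto p\sigma,\qquad\be_k\mapsto q\sigma'.
\]
The relation of a square reads $h_j\cdot q\sigma'=p\sigma\cdot\sigma^{-1}h_j'\sigma'$, and it holds by \eqref{glue}. So we have a labelling $L'$. Property (1) follows from \eqref{glue} and Proposition \ref{model}(1).

Finally, place the points $x$, $y$, $x\sigma$, $y\sigma'$ of $X$ at the vertices $(u^+,\omega)$, $(v^+,\omega)$, $(u^-,\omega)$, $(v^-,\omega)$. The label of each edge carries the point at its initial vertex to the point at its terminal vertex. So the labels of loops at a vertex fix a point of $X$, which gives (2). Let $S'$ be any component of the cover.
\end{proof}

\section{Construction of the quasiconformal conjugacy}\label{S5}

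\subsection{Undoing the twists}

We first transfer the estimate from $S_n$ to the fixed complex $S$.

\begin{lem}\label{untwist}
Let $L'$ be a labelling of a cover of $S$ such that $L'(e)\approx L(e)$ for all lifts $e$ of edges of $S_n$. Then $L'(e)=L(e)+O(1/n)$ for all lifts $e$ of edges of $S$.
\end{lem}

\begin{proof}
The edges $\al_k,\be_k$ belong to both complexes, so we may assume that $e$ is a lift of $e_j^\pm$. Pull both labellings back to the universal cover of $N_j$, along the lift that passes through $e$. This cover is a strip, with vertices $u_m$ $(m\in\Z)$ on one side and $v_m$ on the other. We number them so that the lifts of $e_j^\pm$ are the edges $u_mv_m$, with $e=u_0v_0$, and the long edges are $u_mv_{m+2n}$. See Figure \ref{strip}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (-4.7,0)--(4.7,0);
\draw (-4.7,1.5)--(4.7,1.5);
\foreach \m in {-4,...,0} {\draw[blue] (\m,0)--({\m+4},1.5);}
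\draw[very thick] (0,0)--(0,1.5);
\foreach \m in {-4,...,4} {\fill (\m,0) circle (1.3pt); \fill (\m,1.5) circle (1.3pt);}
\node[below] at (-4,0) {$u_{-2n}$};
\node[below] at (0,0) {$u_0$};
\node[above] at (0,1.5) {$v_0$};
\node[above] at (4,1.5) {$v_{2n}$};
\end{tikzpicture}
\caption{The edge $e=u_0v_0$ and the long edges that meet it, for $n=2$.}
\label{strip}
\end{figure}

For a vertex $z$, let $D(z)$ and $D'(z)$ be the labels under $L$ and $L'$ of a path in the strip from $u_0$ to $z$. Put $\Phi(z)=D'(z)D(z)^{-1}$. Then $\Phi(u_0)=I$ and $\Phi(v_0)=L'(e)L(e)^{-1}$.

The loxodromic matrix $D(u_2)$ depends only on which of the six edges $e_j^\pm$ lies below $e$. Fix a square root $d\in\cG$ of it. As $L$ has period 2 along the strip, $d^{-m}D(u_m)$ and $d^{-m}D(v_m)$ are bounded. Write
\[
g\sim_m h\quad\text{if}\quad d^{-m}(g^{-1}h)d^m=I+O(\de).
\]
Changing $m$ by one affects only the implied constant. In an eigenbasis of $d$, the modulus of each entry of $d^{-m}(g^{-1}h-I)d^m$ is a monotone function of $m$. Hence, with a constant independent of $m$ and $m'$,
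\begin{equation}\label{between}
g\sim_mh\ \text{ and }\ g\sim_{m'}h\quad\Longrightarrow\quad g\sim_lh\ \text{ for all } l \text{ between $m$ and $m'$}.
\end{equation}

Let $c$ be a lifted edge of $S_n$ from a vertex $z$ of index $m$ to a vertex $z'$ of index $m'$. Write $L'(c)=wL(c)w'$ with $w,w'=I+O(\de)$. The matrix
\[
W=D'(z)\,w\,D(z)^{-1}=D'(z')\,(w')^{-1}D(z')^{-1}
\]
satisfies $W\sim_m\Phi(z)$ and $W\sim_{m'}\Phi(z')$. Applied to the edges on the two sides of the strip, this gives
\[
\Phi(u_m)\sim_m\Phi(u_{m+1}),\qquad\Phi(v_m)\sim_m\Phi(v_{m+1}).
\]
Applied to the long edges, it gives matrices $W_m$ with
\[
W_m\sim_m\Phi(u_m),\qquad W_m\sim_{m+2n}\Phi(v_{m+2n}).
\]
It follows that $W_m\sim_mW_{m+1}$ and $W_m\sim_{m+2n}W_{m+1}$. By \eqref{between}, $W_m\sim_0W_{m+1}$ for $-2n\le m<0$. Thus
\[
I=\Phi(u_0)\sim_0W_0\sim_0W_{-1}\sim_0\cdots\sim_0W_{-2n}\sim_0\Phi(v_0).
\]
So $\Phi(v_0)$ is a product of $2n+2$ matrices of the form $I+O(\de)$, all with the same constant. Since $\de=n^{-2}$, it equals $I+O(1/n)$.
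\end{proof}

\subsection{From labels to a map}

\begin{lem}\label{stable}
For each $M>1$ there is $\ep>0$, depending only on $M$ and $L$, with the following property. Let $S'$ be a connected cover of $S$, based at a lift of $u^+$, with fundamental group $F<\Gamma$. Let $L'$ be a labelling of $S'$ with $\|L'(e)-L(e)\|\le\ep$ for all lifts $e$ of edges of $S$. Then there is an $M$-quasiconformal homeomorphism $f$ of $\hat\C$ with $f\circ\eta=L'(\eta)\circ f$ for all $\eta\in F$.
\end{lem}

\begin{proof}
For $\gamma\in\Gamma$, let $\phi(\gamma)$ be the $L'$-label of the lift of $\gamma$ that starts at the base point. Then $\phi(\eta\gamma)=L'(\eta)\phi(\gamma)$ for $\eta\in F$. For each fixed $\zeta\in\Gamma$, the matrix $\phi(\gamma)^{-1}\phi(\gamma\zeta)$ is the label of a lift of a fixed edge path, so it is $\zeta+O(\ep)$ uniformly in $\gamma$.

Use the ball model, and let $Y=\overline{\HH^3}\setminus\Lambda$. By (F2), we can fix a smooth function $\chi\ge0$ on $Y$, with compact support $Q$, such that $\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}z)=1$. Define a smooth matrix-valued function on $Y$ by
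\[
\Psi(z)=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}z)\,\phi(\gamma)\gamma^{-1}.
\]
It satisfies $\Psi(\eta z)=L'(\eta)\Psi(z)\eta^{-1}$ for $\eta\in F$. For any $\gamma\in\Gamma$, put $\Psi_\gamma(z)=\phi(\gamma)^{-1}\Psi(\gamma z)\gamma$. Then
\[
\Psi_\gamma(z)-I=\sum_{\zeta\in\Gamma}\chi(\zeta^{-1}z)\big(\phi(\gamma)^{-1}\phi(\gamma\zeta)\zeta^{-1}-I\big).
\]
Only a fixed finite set of $\zeta$ contributes near $Q$. So $\Psi_\gamma-I$ and its Euclidean derivative are $O(\ep)$ on $Q$, uniformly in $\gamma$. The translates of $Q$ cover $Y$, so for small $\ep$ every $\Psi(z)$ is invertible. It therefore acts on $\overline{\HH^3}$ as an element of $\PGL(2,\C)$, and we may define
\[
f(z)=\Psi(z)\cdot z\qquad(z\in Y).
\]
This map is smooth, and $f\circ\eta=L'(\eta)\circ f$ for $\eta\in F$.

Fix $\gamma\in\Gamma$ and $z_0\in Q$. Up to M\"obius transformations on both sides, $f$ near $\gamma z_0$ is the map
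\[
\big(\phi(\gamma)\Psi_\gamma(z_0)\big)^{-1}\circ f\circ\gamma:\ z\longmapsto\big(\Psi_\gamma(z_0)^{-1}\Psi_\gamma(z)\big)\cdot z.
\]
This map fixes $z_0$. Its derivative there is within $C\ep$ of the identity in the Euclidean operator norm, where $C$ depends only on $L$ and $\chi$. At an interior point the hyperbolic metric is a multiple of the Euclidean one, so the same bound holds in the hyperbolic operator norm. Take $C\ep<1$. We conclude that:
\begin{enumerate}
\item[(a)] on $\HH^3$, the derivative of $f$ multiplies hyperbolic lengths by factors in $[1-C\ep,1+C\ep]$;
\item[(b)] on $\hat\C\setminus\Lambda$, the map $f$ preserves orientation and has dilatation at most $\frac{1+C\ep}{1-C\ep}$.
\end{enumerate}

By (a), $f:\HH^3\to\HH^3$ is a local diffeomorphism and pulls the hyperbolic metric back to a complete metric. So it is a covering map, hence a bi-Lipschitz diffeomorphism. By (F3) it extends continuously to a quasiconformal homeomorphism of $\hat\C$. By continuity, the extension is equivariant and agrees with the given map off $\Lambda$. As $\Lambda$ has zero area, (b) bounds the dilatation almost everywhere. It remains to choose $\ep$ with $\frac{1+C\ep}{1-C\ep}\le M$.
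\end{proof}

\section{Proof of the main result}\label{S6}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\ep$ from Lemma \ref{stable}. For large $n$, Theorem \ref{assembly} provides a connected finite cover $S'$ and a labelling $L'$. By Lemma \ref{untwist}, if $n$ is large enough, then $\|L'(e)-L(e)\|\le\ep$ for all lifts $e$ of edges of $S$.

Base $S'$ at a lift of $u^+$, and let $F=\pi_1(S')$, a finite index subgroup of $\Gamma$. Lemma \ref{stable} gives an $M$-quasiconformal map $f_0$ with $f_0Ff_0^{-1}=L'(F)$ as groups of M\"obius transformations. By Theorem \ref{assembly}(2), there is $g\in\cG$ with $gL'(F)g^{-1}<G$. Then $f=g\circ f_0$ is $M$-quasiconformal, and $H=fFf^{-1}$ lies in $G$. The group $H$ is isomorphic to $\pi_1(S')$, so it is a surface subgroup.
\end{proof}

\begin{rem}
As in \cite{Rao25}, the restriction to genus 2 comes from the congruence of the two pants, which is Proposition \ref{model}(1). It allows one measure $\mu$ to serve on both sides of every cuff. For two different pants, the masses on the two sides of a closed geodesic would agree only approximately. A flow along the geodesic cannot correct such a discrepancy, and we make no claim in higher genus.
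\end{rem}

\end{document}
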